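\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{hypo}[theo]{Hypothesis}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{reminder}[1]{\medskip\noindent{\bf Reminder of #1.} \em}{\smallskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the Hardness of Optimal Approximate Synthesis\\ on One and Two Qubits}
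\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In optimal approximate synthesis, a gate set is fixed, the input is a unitary $V$ and an accuracy $\eps$, and we seek an ancilla-free circuit within $\eps$ of $V$ that has as few non-Clifford gates as possible. Parzanchevski and Sarnak showed that a Diophantine problem behind this task is $\NP$-complete. Their reduction chooses the denominators, which a fixed gate set does not allow. We prove hardness with both the gate set and the number of qubits fixed.
\begin{itemize}
\item \textbf{Two Qubits, Unconditionally.} For the Clifford gates together with one controlled Clifford gate, the optimum is $\NP$-hard to approximate within a factor of $1.01$, under randomized reductions. Hence finding shortest approximating words, the optimal form of the Solovay--Kitaev problem, is $\NP$-hard for a fixed finite universal gate set.
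\item \textbf{One Qubit, under a Hypothesis on Primes.} For Clifford$+T$ and the operator norm, the optimal $T$-count is $\NP$-hard to approximate within a factor of $6/5$, under randomized reductions. This result assumes an unproved Goldbach-type hypothesis in $\Z[\sqrt2]$.
\end{itemize}
Both proofs encode Subset Sum in the factorizations of one integer. The main step is to place these factorizations in a region of the unitary group that contains no other short circuit.
\end{abstract}

\section{Introduction}

A fault-tolerant quantum computer has only finitely many gates, and the non-Clifford ones are the expensive ones. Its compiler therefore faces the following problem.

\begin{defi}[Optimal Approximate Synthesis]
Fix the number of qubits and a finite set $\G$ of gates. The \emph{count} of an ancilla-free circuit made of Clifford gates and gates from $\G$ is its number of gates from $\G$. Given a unitary $V$ with entries in $\Q(i)$ and a rational $\eps>0$, both in binary, compute
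\[
\OPT_\G(V,\eps):=\text{the least count of a circuit $U$ with } \dist(U,V)\le\eps .
\]
Here $\dist(U,V):=\min_{|\zeta|=1}\|U-\zeta V\|$, and $\|\cdot\|$ is the operator norm.\footnote{Near $0$, the diamond distance between unitary channels is an increasing function of $\dist$, so it defines the same problem.}

For one qubit, $\OPT_T(V,\eps)$ is the least $T$-count of a Clifford$+T$ circuit $U$ with $\|U-V\|\le\eps$. This version, which keeps the global phase, is the main one in~\cite{RS16}.
\end{defi}

\paragraph*{Algorithms.}
The Solovay--Kitaev algorithm~\cite{DN06} finds a circuit in polynomial time, but not a short one. For \emph{diagonal} single-qubit targets, Ross and Selinger~\cite{RS16} find an optimal Clifford$+T$ circuit, in heuristic polynomial time given a factoring oracle. For general single-qubit targets, the best heuristic polynomial-time algorithm typically uses $7/3$ times the optimal count~\cite{KLMPP23}. The optimal algorithm of Morisaki, Sano and Akibue~\cite{MSA25} takes time $\eps^{-1/2-o(1)}$ for most targets, which is exponential in the input length.

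\paragraph*{Evidence of Hardness.}
Parzanchevski and Sarnak~\cite{PS18} proved that it is $\NP$-complete, under randomized reductions, to decide whether $x_1^2+\dots+x_4^2=n$ has an integer solution in a given spherical cap. They concluded that optimal synthesis is ``apparently'' hard, and Sardari~\cite{Sar17} reached a similar conclusion for congruence conditions. In both reductions the integer $n$ is built from the instance. For a fixed gate set $n$ is a power of a fixed prime, so these proofs leave the following open.

\begin{ques}
Is optimal approximate synthesis $\NP$-hard for a fixed gate set on a fixed number of qubits?
\end{ques}

They also point out that hardness of the exact problem would not exclude good approximations.

\begin{ques}
Can the optimal count be approximated within $1+\eta$ in polynomial time, for every $\eta>0$?
\end{ques}

\subsection{Our Results}

An algorithm approximates $\OPT$ \emph{within $\gamma$} if it outputs a number in $[\OPT,\gamma\cdot\OPT]$.

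\subsubsection*{Hardness on Two Qubits}

Let $X,Y,Z$ be the Pauli matrices, and consider the single-qubit Clifford gates
\[
S=\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad
K=\frac1{1+i}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
F=\frac{I+iX+iY+iZ}{2}=iSK .
\]
Since $K^2=-iI$, the gate $F$ lies in the group $\langle S,K\rangle$. Write $\Lambda(C)=\operatorname{diag}(I,C)$ for the controlled-$C$ gate. The gate $\Lambda(F)$ is not Clifford, so together with the Clifford gates it is universal~\cite{NRS01}. Our first theorem answers Question~1 positively and, unless $\NP\subseteq\BPP$, Question~2 negatively.

\begin{theo}\label{theo:two}
Let $\{\Lambda(F)\}\subseteq\G\subseteq\{\Lambda(C):C\in\langle S,K\rangle\}$. Unless $\NP\subseteq\BPP$, no polynomial-time algorithm approximates $\OPT_\G$ on two qubits within $1.01$.
\end{theo}

For example, $\G$ may be $\{\Lambda(F)\}$ or $\{\Lambda(F),\Lambda(S)\}$. Up to phase there are finitely many gates $C\Lambda(F)C'$ with $C,C'$ Clifford. For this finite set, the theorem says that the length of the shortest word approximating $V$ is hard to approximate.

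\subsubsection*{Hardness on One Qubit}

Our result on the $T$-count depends on the following hypothesis. We write $\alpha^\bullet$ for the Galois conjugate of $\alpha\in\Z[\sqrt2]$.

\begin{hypo}\label{hypo}
There is a constant $C\ge1$ such that the following holds for all large $k$. If $\alpha\in\Z[\sqrt2]$ has odd norm and $|\alpha|,|\alpha^\bullet|\le 2^k/k^{2C}$, then there is an integer $1\le s\le k^C$ such that $2^k-s\alpha$ and $2^k+s\alpha$ are both prime in $\Z[\sqrt2]$.
\end{hypo}

This is Goldbach's problem for $2^{k+1}$ with a Cram\'er-type bound. There is no local obstruction, since $s$ can be odd and divisible by any given odd prime. Heuristically each $s$ succeeds with probability at least $k^{-2-o(1)}$, and there are $O(4^k)$ choices of $\alpha$, so the usual random model predicts that $C=4$ works. The algorithms of~\cite{RS16,Sar17} rely on assumptions of a similar kind.

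\begin{theo}\label{theo:one}
Assume Hypothesis~\ref{hypo}. Unless $\NP\subseteq\BPP$, no polynomial-time algorithm approximates $\OPT_T$ within $6/5$.
\end{theo}

\begin{rem}
We have not been able to remove the hypothesis from Theorem~\ref{theo:one}, or to extend that theorem to the distance $\dist$. Theorem~\ref{theo:two} has neither limitation, but it does not cover the count of $T$ gates or of $\Lambda(S)$ gates alone.
\end{rem}

\subsection{Intuition for the Reductions}

\paragraph*{One Integer Holds Many Choices.}
Let $\xi$ be a product of rational primes that split in $\Z[i]$. A solution of $|t|^2=\xi$ chooses, for each prime, between a Gaussian prime and its conjugate. The argument of $t$ is then a signed sum of angles, and we can prescribe the angles. So asking for a solution on a short arc is as hard as Subset Sum. This observation is from~\cite{PS18}.

\paragraph*{Completing to a Power of Two.}
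To get a circuit from $t$, we need $u$ with $|t|^2+|u|^2=2^k$. On two qubits we use a family of unitaries indexed by $\R^6$. Then $u$ has four coordinates and always exists. On one qubit $u$ is a single complex number, and we need Hypothesis~\ref{hypo} to find it.

\paragraph*{Isolation.}
The real difficulty is soundness. A circuit near the target need not use our $u$, or even belong to our family. We take $2^k$ far larger than $\xi$, so that the target ball is nearly as small as the denominators allow. Any other short circuit in the ball then forces an approximate relation of small height on $u$. On two qubits we count the vectors that satisfy such a relation and choose $u$ at random. On one qubit we construct two candidates for $u$ that cannot both satisfy one.

\subsection{Related Works}

\paragraph*{Circuit Optimization.}
Minimizing the $T$-count of a given circuit is $\NP$-hard~\cite{WA23}, and approximate versions are $\mathsf{PP}$-hard~\cite{KPP26}. These reductions use a growing number of qubits. To our knowledge, Theorem~\ref{theo:two} is the first $\NP$-hardness result for synthesis with both the gate set and the number of qubits fixed.

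\paragraph*{Exact Synthesis.}
Exactly representable unitaries can be synthesized optimally in polynomial time for single-qubit Clifford$+T$~\cite{KMM13} and two-qubit Clifford$+\Lambda(S)$~\cite{GRT21}. The latter work uses the isomorphism $\mathrm{SU}(4)\cong\mathrm{Spin}(6)$, which also underlies our family of unitaries. To control denominators we use the Barnes--Wall lattice, as in~\cite{KS24}.

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} collects the results we cite. Section~\ref{sec:angles} encodes Subset Sum by angles. Theorem~\ref{theo:two} is proved in Section~\ref{sec:two}, and Theorem~\ref{theo:one} in Section~\ref{sec:one}.

\section{Preliminaries}\label{sec:prelim}

An integer vector is \emph{primitive} if its coordinates have gcd $1$. We write $\angle(u,w)$ for the angle between two vectors. Subset Sum instances are assumed to be sufficiently long.

\subsection{Number Theory}

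We need the following case of Mitsui's prime number theorem.

\begin{theo}[\cite{Mit56}; see also~\cite{Kai22}]\label{theo:mitsui}
There is $c>0$ such that, uniformly in $0\le a<b\le2\pi$, the number of Gaussian primes $z\equiv1+2i\pmod4$ with $|z|^2\le x$ and $a\le\arg z\le b$ is
\[
\frac{b-a}{4\pi}\operatorname{Li}(x)+O\big(xe^{-c\sqrt{\log x}}\big).
\]
\end{theo}

\begin{theo}[\cite{AEM87}]\label{theo:aem}
Given an odd integer $N$, one can find integers $a,b$ with $1+a^2+b^2\equiv0\pmod N$ in expected polynomial time.
\end{theo}

\subsection{Quaternions}\label{sec:quat}

We identify $u\in\R^4$ with the quaternion $Q(u)=u_0I+i(u_1X+u_2Y+u_3Z)$, so that $F=\frac12(1,1,1,1)$. The Hurwitz order is $\HH=\Z^4\cup(F+\Z^4)$. It has $24$ units. Its right ideals are principal, and the Euclidean algorithm finds a generator in polynomial time. For odd $N$ we have $\HH/N\HH\cong M_2(\Z/N)$, with the norm corresponding to the determinant (see~\cite{PT18} for the algorithmic side).

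Let $u\in\Z^4$ be primitive with $|u|^2=N$ odd. Modulo $N$, it has determinant zero and is nonzero modulo every prime factor of $N$. So its column space is a point $L(u)$ of the projective line $\mathbb P^1(\Z/N)$, which has $N\prod_{p\mid N}(1+1/p)$ points. For a point $L$, let $I_L$ be the right ideal of all $q\in\HH$ whose column space modulo $N$ lies in $L$. Then $u\HH=I_{L(u)}$, because one contains the other and both have index $N^2$. In particular $L(u)$ determines $u$ up to $24$ choices.

The next fact is the classical step in Hurwitz's proof of the four-square theorem.

\begin{lemma}\label{lm:hurwitz}
If $q\in F+\Z^4$, then $qF$ or $qF^\dagger$ lies in $\Z^4$.
\end{lemma}
\begin{proof}
Write $q=u/2$ with all $u_j$ odd. The two products lie in $\HH$ and have real parts $(u_0\mp(u_1+u_2+u_3))/4$. The numerators are even and their sum is $2$ modulo $4$, so one real part is an integer.
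\end{proof}

\subsection{The Clifford$+T$ Group}

Let $\omega=e^{i\pi/4}$ and $\lambda=1+\sqrt2$. The automorphism $\bullet$ extends to $\Z[\omega]$ by $\omega\mapsto-\omega$, and it commutes with complex conjugation. For $z\ne0$ in $\Z[\omega]$ we have $|z||z^\bullet|\ge1$, and $2\Im z\in\Z[\sqrt2]$. The ring $\Z[\omega]$ is Euclidean and has a single prime above $2$. Put
\[
U(u,t)=\begin{pmatrix}u&-\bar t\\ t&\bar u\end{pmatrix}.
\]
Then $\|U(u,t)-U(u',t')\|^2=|u-u'|^2+|t-t'|^2$.

\begin{theo}[\cite{KMM13,RS16}]\label{theo:kmm}
The determinant of a single-qubit Clifford$+T$ operator is a power of $\omega$. Those of determinant $1$ are exactly the unitaries $U(u,t)/\sqrt2^{\,e}$ with $u,t\in\Z[\omega]$. If $e\ge0$ is minimal, the least $T$-count is $2e-2$ or $2e$.
\end{theo}

\section{Encoding Subset Sum by Angles}\label{sec:angles}

The following is a variant of the reduction in~\cite[Section~2]{PS18}. We need five choices per prime, and primes that remain prime in $\Z[\omega]$.

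\begin{lemma}\label{lm:angles}
Given a Subset Sum instance of length $L$, one can compute in expected polynomial time rationals $0<\varphi\le\theta\le2^{-L}$ of $O(L)$ bits, and Gaussian primes $\pi_1,\dots,\pi_r$ whose norms are distinct rational primes congruent to $5$ modulo $8$, with the following properties. Let $\Pi=\prod_j|\pi_j|^2$, and for $c\in\{-2,\dots,2\}^r$ let
\[
t_c=\prod_j\pi_j^{2+c_j}\,\bar\pi_j^{\,2-c_j}=\Pi^2e^{i\psi_c}.
\]
\begin{enumerate}
\item $\log\Pi=O(L^3)$, and $|\psi_c|\le2^{-L}$ for all $c$.
\item On a yes-instance, $|e^{i\psi_c}-e^{i\theta}|\le\varphi/10$ for some $c$.
\item On a no-instance, $|e^{i\psi_c}-e^{i\theta}|\ge\varphi$ for all $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the instance consist of positive integers $a_1,\dots,a_h$ and a positive target $b$. Put $r=2h$, $B_0=1+b+3\sum_la_l$, and
\[
A_{2l-1}=10^lB_0+a_l,\qquad A_{2l}=10^lB_0,\qquad B=b+\sum_la_l+3B_0\sum_l10^l .
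\]
The equation $\sum_jc_jA_j=B$ reads
\[
B_0\sum_l10^l(c_{2l-1}+c_{2l}-3)=b-\sum_l(c_{2l-1}-1)a_l .
\]
The right side is smaller than $B_0$ in absolute value, so both sides must vanish. This forces $\{c_{2l-1},c_{2l}\}=\{1,2\}$ for all $l$. Hence the equation has a solution in $\{-2,\dots,2\}^r$ exactly on yes-instances.

Choose $\varphi=2^{-m}$ with $m=O(L)$ and $(1+2B+4\sum_jA_j)\varphi\le2^{-L}$, and let $\theta=2B\varphi$. We want primes $\pi_j\equiv1+2i\pmod4$ with
\[
A_j\varphi\le\arg\pi_j\le A_j\varphi+\varphi/(40r).
\]
Take $\log x$ to be a large constant times $m^2$. By Theorem~\ref{theo:mitsui}, a fraction $\Omega(1/\log x)$ of the points of this residue class and sector with norm at most $x$ are prime. So random sampling finds $\pi_j$. The norms are $5$ modulo $8$, and they are distinct because the sectors are disjoint subsets of $(0,\pi/4)$.

Finally, $\psi_c=2\sum_jc_j\arg\pi_j$ is within $\varphi/10$ of $2\varphi\sum_jc_jA_j$. So $|\psi_c-\theta|\le\varphi/10$ if $c$ solves the equation, and $|\psi_c-\theta|\ge1.9\varphi$ otherwise.
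\end{proof}

\paragraph*{Rounding the Target.}
Each reduction defines an ideal target $V^*$ and a radius $R$. The target is the image of a point of a unit sphere under a linear map. Using stereographic projection, we replace this point by a nearby rational point of the sphere. This gives a unitary $V$ over $\Q(i)$ with $\|V-V^*\|\le\varphi R/10$. We then pick a rational $\eps\in[\varphi R/5,\varphi R/2]$. For either notion of distance,
\begin{equation}\label{eq:round}
\text{within $\varphi R/10$ of $V^*$}\ \Longrightarrow\ \text{within $\eps$ of $V$}\ \Longrightarrow\ \text{within $0.6\,\varphi R$ of $V^*$}.
\end{equation}

\section{Hardness on Two Qubits}\label{sec:two}

Throughout this section $\G$ is as in Theorem~\ref{theo:two}.

\subsection{A Family of Unitaries with Short Circuits}

The matrices
\[
P_1=Z\otimes I,\quad P_2=Y\otimes I,\quad P_3=X\otimes X,\quad P_4=X\otimes Y,\quad P_5=X\otimes Z
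\]
anticommute pairwise. Up to phase, the sixteen Pauli matrices are $I$, the $P_a$, and the $P_aP_b$ with $a<b$. For $x=(x_0,\dots,x_5)\in\R^6$ we write $x=(t,u)$, where $t=x_0+ix_1$ and $u=(x_2,\dots,x_5)$, and we define
\[
V_x=x_0I+i\sum_{a=1}^5x_aP_a=\begin{pmatrix}tI&Q(u)\\-Q(u)^\dagger&\bar tI\end{pmatrix}.
\]
Then $V_x^\dagger V_x=|x|^2I$ and $\frac14\tr(V_x^\dagger V_y)=\langle x,y\rangle$. For unit vectors $x,y$ we have $\det V_x=1$ and
\begin{equation}\label{eq:dist}
\dist(V_x,V_y)=\min(|x-y|,|x+y|).
\end{equation}
Here the lower bound follows from $\|M\|^2\ge\frac14\tr(M^\dagger M)$.

\begin{lemma}\label{lm:upper}
If $k$ is even, $x\in\Z^6$ and $|x|^2=2^k$, then up to phase $V_x/|x|$ is a circuit of count at most $k$.
\end{lemma}

\begin{proof}
Clifford gates can exchange any two coordinates of $x$, up to sign. For $1\le a<b$, conjugating $V_x$ by $(I+P_aP_b)/\sqrt2$ exchanges $x_a$ and $x_b$. Multiplying $V_x$ on both sides by $(I+iP_b)/\sqrt2$ exchanges $x_0$ and $x_b$.

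We use induction on $k$. If $k=0$, then $V_x$ is a Pauli matrix up to phase. Otherwise $4$ divides $|x|^2$, so $x$ has zero or four odd coordinates. In the first case we pass to $x/2$.

In the second case, move the odd coordinates into $u$. By Lemma~\ref{lm:hurwitz}, $uG^\dagger\in2\Z^4$ for some $G\in\{F,F^\dagger\}$. Now
\[
\Lambda(G)\,V_{(t,u)}\,\Lambda(G)^\dagger=V_{(t,\,uG^\dagger)},
\]
and all coordinates on the right are even. This step uses two controlled gates and lowers $k$ by two. The gate $\Lambda(F^\dagger)$ has count one, since it is the conjugate of $\Lambda(F)$ by the Clifford gate $I\otimes(X-Y)/\sqrt2$.
\end{proof}

\begin{lemma}\label{lm:denominator}
A circuit of count $\ell$ equals, up to phase, a unitary $U$ such that $2(1+i)^\ell U$ has entries in $\Z[i]$.
\end{lemma}

\begin{proof}
Let $B_1=\{(a,b)\in\Z[i]^2:a\equiv b \bmod (1+i)\}$. This lattice is preserved by $S$ and $K$. Let
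\[
B_2=B_1\otimes B_1=\{(y,y')\in B_1^2:\ y-y'\in(1+i)B_1\}.
\]
It is preserved by $S$ and $K$ acting on either qubit. It is also preserved by $\Lambda(Z)$, since $(I-Z)B_1\subseteq(1+i)B_1$. Up to phase, these gates generate the Clifford group.

For $C\in\langle S,K\rangle$ we have $(1+i)\Lambda(C)B_2\subseteq(1+i)B_1^2\subseteq B_2$. So $(1+i)^\ell UB_2\subseteq B_2$, and the lemma follows from $2\Z[i]^4\subseteq B_2\subseteq\Z[i]^4$.
\end{proof}

\subsection{Sums of Four Squares}

For odd $N$, let $\mathcal S_N$ be the set of primitive $u\in\Z^4$ with $|u|^2=N$. We write $\hat u=u/|u|$.

\begin{lemma}\label{lm:sample}
Given an odd $N$, one can sample from $\mathcal S_N$ in expected polynomial time so that no vector has probability more than $1/N$.
\end{lemma}

\begin{proof}
We use the quaternion gcd, as in~\cite{PT18}. By Theorem~\ref{theo:aem}, find $z=(1,a,b,0)$ with norm divisible by $N$. Its column space modulo $N$ is a point of $\mathbb P^1(\Z/N)$. Sample a uniform unit $g$ of $\HH/N\HH$ by rejection; the units have density $\Omega(1/\log\log N)$. The column space $L$ of $gz$ is then uniform among at least $N$ points.

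Compute a generator $u$ of $gz\HH+N\HH=I_L$. By Lemma~\ref{lm:hurwitz} we may take $u\in\Z^4$. The index of $I_L$ gives $|u|^2=N$. The column space of $u$ is $L$, so $u$ is primitive, and different points $L$ give different outputs.
\end{proof}

\begin{lemma}[Close Pairs]\label{lm:pairs}
Let $N$ be odd, $M\ge1$, $H=\sqrt{NM}$ and $0<\rho\le1$. The number of pairs $(u,w)\in\mathcal S_N\times\Z^4$ with $|w|^2=M$ and $0<\angle(u,w)\le\rho$ is at most $(1+H\rho^2)\,\rho H^{1+o(1)}$.
\end{lemma}

\begin{proof}
Consider the quaternion $q=u\bar w$, of norm $H^2$. Its real part is an integer in $[H(1-\rho^2/2),H]$. Its imaginary part is a nonzero vector of $\Z^3$ of length at most $H\rho$. Let $g$ be the gcd of $N$ and the coordinates of $q$.

Fix $g$. The real part has at most $1+H\rho^2$ values, and it determines the length of the imaginary part. A positive integer $\Delta$ has at most $\Delta^{1/2+o(1)}$ representations by three squares: fix one coordinate and apply the divisor bound. So there are at most $(1+H\rho^2)(H\rho/g)H^{o(1)}$ choices of $q$.

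Now fix $q$. Since $q\in u\HH$, the column space of $q/g$ modulo $N/g$ lies in the reduction of $L(u)$. The matrix $q/g$ is nonzero modulo each prime factor of $N/g$, so it determines that reduction. This leaves at most $g\prod_{p\mid N}(1+1/p)$ choices of $L(u)$, hence $gH^{o(1)}$ choices of $u$. Then $w$ is determined. Summing over the $H^{o(1)}$ divisors $g$ of $N$ gives the bound.
\end{proof}

\begin{lemma}[Thin Bands]\label{lm:band}
For every unit vector $e\in\R^4$, at most $N^{5/6+o(1)}$ vectors $u\in\mathcal S_N$ satisfy $|\langle e,\hat u\rangle|\le N^{-1/3}$.
\end{lemma}

\begin{proof}
Let $m$ be their number. Partition the band into $O(N^{2/3})$ cells of angular diameter at most $N^{-1/3}$. By Cauchy--Schwarz, $\Omega(m^2N^{-2/3})$ ordered pairs share a cell. By Lemma~\ref{lm:pairs} with $M=N$, at most $m+N^{1+o(1)}$ do.
\end{proof}

\subsection{The Isolation Lemma}

We now show that, for almost every $u$, the short circuits near $V_{(0,\hat u)}$ are only the intended ones.

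\begin{lemma}\label{lm:isolation}
Let $k$ be large and even, let $n=2^k$, let $\xi\le n^{0.001}$ be a positive odd integer, and let $N=n-\xi$. All but at most $n^{0.98}$ vectors $u\in\mathcal S_N$ have the following property. Every circuit $U$ with count at most $1.01k$ and $\dist(U,V_{(0,\hat u)})\le n^{-0.499}$ equals $V_{(t,u)}/\sqrt n$ up to phase, for some $t\in\Z[i]$ with $|t|^2=\xi$.
\end{lemma}

\begin{proof}
Put $\rho=n^{-0.499}$ and $D=2^{\lfloor0.506k\rfloor}$, so that $1\le D\rho\le n^{0.007}$. Let $U$ be such a circuit and let $V=V_{(0,\hat u)}$. By Lemma~\ref{lm:denominator} we may assume that $DU$ has entries in $\Z[i]$. Then the coefficients of $U$ in the Pauli basis lie in $\frac1{4D}\Z[i]$.

The determinant of $U$ lies in $\Z[i][\frac12]$ and has modulus one, so it is a power of $i$. Since $\det V=1$, we can write
\[
U=\zeta(V+E),\qquad \zeta^{16}=1,\qquad \|E\|=O(\rho).
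\]
Define $\sigma(M)=JM^{\mathsf T}J^{-1}$ with $J=P_2P_4$. This map is linear and isometric, reverses products, and commutes with $\dagger$. It fixes $I$ and each $P_a$, and therefore negates each $P_aP_b$. In particular $\sigma(V)=V$. Let
\[
W=\tfrac12(E-\sigma(E))=\tfrac1{2\zeta}(U-\sigma(U))=\sum_{a<b}w_{ab}P_aP_b .
\]
Each $w_{ab}$ lies in $\frac1{4D\zeta}\Z[i]$ and has modulus $O(\rho)$. Over all $u$ and $U$, there are thus only $O((D\rho)^{20})=O(n^{0.14})$ possible matrices $W$.

\paragraph*{Case 1: $W\ne0$.}
Since $V+E$ is unitary, both $V^\dagger E+E^\dagger V$ and $EV^\dagger+VE^\dagger$ have norm $O(\rho^2)$. Apply $\sigma$ to the second expression and subtract it from the first. This gives
\begin{equation}\label{eq:relation}
\|\Phi(\hat u)\|=O(\rho^2),\qquad\text{where }\ \Phi(v):=V_{(0,v)}^\dagger W+W^\dagger V_{(0,v)} .
\end{equation}
The map $\Phi$ is $\R$-linear in $v\in\R^4$ and depends only on $W$. For $c\in\{2,3,4,5\}$, let $e_c$ be the unit vector with $V_{(0,e_c)}=iP_c$. Then
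\[
\Phi(e_c)=-i\sum_{a<b}(w_{ab}\pm\bar w_{ab})\,P_cP_aP_b ,
\]
where the sign is $-$ if $c\in\{a,b\}$ and $+$ otherwise. Up to phase, the matrices in this sum are distinct Pauli matrices.

Some coefficient has $|w_{ab}|\ge1/(4D)$, and for this pair both signs occur as $c$ varies. So $\|\Phi(e_c)\|\ge1/(4D)$ for some $c$. Compose $\Phi$ with a real linear functional of norm one that attains $\|\Phi(e_c)\|$. We obtain a unit vector $e$, depending only on $W$, such that $\|\Phi(v)\|\ge|\langle e,v\rangle|/(4D)$ for all $v$. Now \eqref{eq:relation} gives
\[
|\langle e,\hat u\rangle|=O(D\rho^2)\le N^{-1/3}.
\]
By Lemma~\ref{lm:band}, this case arises for at most $n^{0.14+5/6+o(1)}$ vectors $u$. We discard them.

\paragraph*{Case 2: $W=0$.}
Now $U=z_0I+i\sum_az_aP_a$ with all $z_a\in\frac1{4D}\Z[i]$. Comparing coefficients in $U^\dagger U=I$ shows that $\sum_{a=0}^5|z_a|^2=1$ and that all products $\bar z_az_b$ are real. Hence $4D(z_0,\dots,z_5)=\gamma y$ for some primitive $y\in\Z^6$ and some $\gamma\in\Z[i]$. From $|\gamma|^2|y|^2=16D^2$ we see that $|y|^2$ is a power of two and $|y|\le4D$.

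Up to phase, $U=V_y/|y|$. Write $y=(t',u')$. By \eqref{eq:dist}, after possibly negating $y$,
\[
|t'|\le4D\rho\qquad\text{and}\qquad\angle(u,u')=O(\rho).
\]

Suppose first that $\angle(u,u')>0$. The integer $M=|u'|^2=|y|^2-|t'|^2$ has $O(k(D\rho)^2)=n^{0.014+o(1)}$ possible values. For each of them $\sqrt{NM}\le4n^{1.006}$, so Lemma~\ref{lm:pairs} allows at most $n^{0.008+0.507+o(1)}$ vectors $u$. We discard all of these too.

Otherwise $u'=\mu u$ for a positive integer $\mu\le n^{0.007}$, since $u$ is primitive. Then
\[
|y|^2=\mu^2n+\big(|t'|^2-\mu^2\xi\big).
\]
The left side is a power of two larger than $n/2$, so it is a multiple of $n$. The term in parentheses is smaller than $n$ in absolute value, so it is zero. It follows that $\mu$ is a power of two and $|t'|^2=\mu^2\xi$. Hence $\mu$ divides $t'$ in $\Z[i]$. As $y$ is primitive, $\mu=1$, and $U$ has the required form.

In total we discarded $n^{0.14+5/6+o(1)}+n^{0.529+o(1)}\le n^{0.98}$ vectors.
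\end{proof}

\subsection{The Reduction}

\begin{reminder}{Theorem~\ref{theo:two}}
Unless $\NP\subseteq\BPP$, no polynomial-time algorithm approximates $\OPT_\G$ on two qubits within $1.01$.
\end{reminder}

\begin{proof}
Apply Lemma~\ref{lm:angles} to a Subset Sum instance, and put $\xi=\Pi^4$. Let $k$ be the least even integer above $L+1000\log_2\xi$, and let $n=2^k$. Sample $u\in\mathcal S_{n-\xi}$ by Lemma~\ref{lm:sample}. Define
\[
V^*=V_{(\Pi^2e^{i\theta},\,u)}/\sqrt n,\qquad R=\Pi^2/\sqrt n\le n^{-0.4995},
\]
and round to an instance $(V,\eps)$ satisfying \eqref{eq:round}. All of this takes expected polynomial time.

\paragraph*{Completeness.}
On a yes-instance, $V_{(t_c,u)}/\sqrt n$ is within $\varphi R/10$ of $V^*$ for some $c$. By Lemma~\ref{lm:upper}, $\OPT_\G(V,\eps)\le k$.

\paragraph*{Soundness.}
With probability $1-O(n^{-0.02})$, the vector $u$ has the property in Lemma~\ref{lm:isolation}. Assume this, and let $U$ be a circuit of count at most $1.01k$ within $\eps$ of $V$. Then $U$ is within $0.6\varphi R$ of $V^*$, and hence within $3R\le n^{-0.499}$ of $V_{(0,\hat u)}$.

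So $U=V_{(t,u)}/\sqrt n$ up to phase, with $|t|^2=\Pi^4$. By unique factorization, $t=i^at_c$ for some $a$ and $c$. By \eqref{eq:dist},
\[
|i^ae^{i\psi_c}-e^{i\theta}|\le0.6\varphi .
\]
Both $\psi_c$ and $\theta$ are tiny, so $i^a=1$, and Lemma~\ref{lm:angles} shows that we have a yes-instance. Thus on a no-instance $\OPT_\G(V,\eps)>1.01k$ with high probability, and an approximation within $1.01$ decides Subset Sum.
\end{proof}

\section{Hardness on One Qubit}\label{sec:one}

On one qubit we have no large supply of vectors $u$ to sample from. Instead we use the identity $(A^2-y^2)(A^2+y^2)=A^4-y^4$. It squares a small off-diagonal entry, much as fixed-point search cubes one~\cite{Gro05}. It also gives two candidates for $u$ whose directions differ by a known angle.

\subsection{Two Candidates}

Apply Lemma~\ref{lm:angles}, let $k=L+\lceil1000\log_2\Pi\rceil$, and put $A=2^k$. Since $\lambda^2<6$, there is an even $j\ge0$ with
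\[
A/(6k^{2C})<\lambda^j\Pi\le A/k^{2C}.
\]
Let $\alpha=\lambda^{-j}\Pi$. Then $\alpha^\bullet=\lambda^j\Pi$, and $\alpha$ has odd norm $\Pi^2$. Using Hypothesis~\ref{hypo} and primality testing, find $s\le k^C$ such that $A-y$ and $A+y$ are prime, where $y=s\alpha$. Both $y$ and $y^\bullet$ lie in $(0,A)$, and
\[
\delta:=y/A\le6k^{3C}\Pi^2/A^2\le A^{-1.99}.
\]

Each prime $P=A\pm y$ is totally positive. The integer $s$ is odd, since otherwise $2$ would divide $P$. So the norm of $P$ is congruent to $s^2\Pi^2\equiv1$ modulo $8$, and $-1$ has a square root $h$ modulo $P$. We can find $h$ in expected polynomial time. Let $z$ be a gcd of $P$ and $h+i$ in $\Z[\omega]$. Then $P/|z|^2$ is a totally positive unit of $\Z[\sqrt2]$, hence an even power of $\lambda$. After rescaling, $|z|^2=P$. This is the method of~\cite{RS16}.

Multiplying the two elements $z$ gives $u_0\in\Z[\omega]$ with $|u_0|^2=A^2-y^2$. Our candidates are
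\[
u_\pm=u_0(A\pm iy),\qquad\text{which satisfy}\qquad|u_\pm|^2=A^4-y^4 .
\]

Let $D=2^{\lfloor2.45k\rfloor}$ and $\mu=D/A^2$. A \emph{rival} of $u\in\{u_+,u_-\}$ is a pair $(u',t')\in\Z[\omega]^2$ with
\[
|u'|^2+|t'|^2=D^2,\qquad0<|u'-\mu u|\le D\delta^2,\qquad|t'|\le2D\delta^2 .
\]

\begin{lemma}\label{lm:rival}
At least one of $u_+$ and $u_-$ has no rival.
\end{lemma}

\begin{proof}
Let $(u',t')$ be a rival of $u$, and put $w=u'-\mu u$. Applying $\bullet$ to the norm equations gives $|u'^\bullet|\le D$ and $|\mu u^\bullet|\le D$. So $|w^\bullet|\le2D$, and therefore $|w|\ge1/(2D)$. Moreover
\[
2\mu\Re(u\bar w)=|u'|^2-\mu^2|u|^2-|w|^2=D^2\delta^4-|t'|^2-|w|^2 ,
\]
which has absolute value at most $5D^2\delta^4$. Since $2\mu|u|\ge D$ and $D^2\delta^3\le A^{4.9-5.97}$, we get
\[
|\cos\angle(u,w)|\le10D^2\delta^4=o(\delta).
\]
That is, $w$ is perpendicular to $u$ up to an angle $o(\delta)$.

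Suppose both candidates have rivals, giving $w_+$ and $w_-$. The angle between $u_+$ and $u_-$ is $2\arctan\delta$. So the lines spanned by $w_+$ and $w_-$ meet at an angle $(2+o(1))\delta$. Hence $\beta=2\Im(w_+\bar w_-)$ is a nonzero element of $\Z[\sqrt2]$ with
\[
|\beta|\le6D^2\delta^5\qquad\text{and}\qquad|\beta^\bullet|\le8D^2 .
\]
Then $1\le|\beta\beta^\bullet|\le48D^4\delta^5\le48A^{9.8-9.95}$, a contradiction.
\end{proof}

\subsection{The Reduction}

\begin{reminder}{Theorem~\ref{theo:one}}
Assume Hypothesis~\ref{hypo}. Unless $\NP\subseteq\BPP$, no polynomial-time algorithm approximates $\OPT_T$ within $6/5$.
\end{reminder}

\begin{proof}
Let $V^*_\pm=U(u_\pm,y^2e^{i\theta})/A^2$ and $R=\delta^2$. Round to two instances $(V_\pm,\eps)$ satisfying \eqref{eq:round}. We show that on a yes-instance both optima are at most $8k$, and that on a no-instance at least one exceeds $9.6k$. Two calls to the approximation algorithm then decide Subset Sum.

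\paragraph*{Completeness.}
Take $c$ as in Lemma~\ref{lm:angles}(2), and let
\[
t=s^2\lambda^{-2j}t_c=y^2e^{i\psi_c}\in\Z[\omega].
\]
The unitary $U(u_\pm,t)/A^2$ is within $\varphi R/10$ of $V^*_\pm$. Since $A^2=\sqrt2^{\,4k}$, Theorem~\ref{theo:kmm} gives it a circuit of $T$-count at most $8k$.

\paragraph*{Soundness.}
Choose the sign for which $u=u_\pm$ has no rival. Suppose a circuit of $T$-count at most $9.6k$ is within $\eps$ of $V_\pm$. Its determinant is close to $1$, so it equals $1$. By Theorem~\ref{theo:kmm} its least denominator exponent is at most $4.8k+1$. So it equals $U(u',t')/D$ with $u',t'\in\Z[\omega]$. By \eqref{eq:round},
\begin{equation}\label{eq:close}
|u'-\mu u|\le0.6\,\varphi D\delta^2,\qquad|t'/D-\delta^2e^{i\theta}|\le0.6\,\varphi\delta^2 .
\end{equation}
As $u$ has no rival, $u'=\mu u$. Therefore
\[
|t'|^2=\mu^2y^4=\mu^2\lambda^{-4j}s^4\Pi^4 .
\]

The $\pi_l$ and their conjugates remain prime in $\Z[\omega]$, because their norms are $5$ modulo $8$. Also $\mu$ is a power of two. Unique factorization gives $t'=\mu\lambda^{-2j}t_cz$ for some $c$ and some $z\in\Z[\omega]$ with $|z|^2=s^4$. Let $\chi\in(-\pi,\pi]$ be the argument of $z$. Then \eqref{eq:close} becomes
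\[
|e^{i(\psi_c+\chi)}-e^{i\theta}|\le0.6\varphi ,
\]
which implies $|\chi|=O(2^{-L})$.

If $\Im z\ne0$, then $2\Im z$ is a nonzero element of $\Z[\sqrt2]$ whose conjugate has absolute value at most $2s^2$. This gives $|\sin\chi|\ge1/(4s^4)$, which is impossible because $s\le k^C$ is polynomial in $L$. So $\chi=0$, and Lemma~\ref{lm:angles} shows that we have a yes-instance.
\end{proof}

\section{Future Works}

\begin{itemize}
\item Can Hypothesis~\ref{hypo} be removed? Our proof needs an integer very close to a power of two to be a norm from $\Z[\omega]$, and we know no unconditional way to arrange this while also encoding an instance.
\item Does Theorem~\ref{theo:one} hold when the global phase is ignored? One would have to exclude nearby circuits whose determinant is an odd power of $\omega$.
\item Is the count of $\Lambda(S)$ gates, or of $T$ gates, hard to minimize on two qubits? Our yes-instances are more expensive for these gates, so a stronger isolation lemma would be needed.
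\item Our instances lie in exceptionally small balls. Is near-optimal synthesis also hard for a Haar-random target?
\end{itemize}

\end{document}
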